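# The spectral gap of preferential and uniform attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simple random walk on the growing graph in which each new vertex sends $m\ge2$ edges to earlier vertices, chosen with probability proportional to degree plus $\delta$. For every $\delta\in(-m,\infty]$, where $\delta=\infty$ is uniform attachment, we prove that the second largest and the smallest eigenvalue converge in probability, and we identify the limits in terms of the local limit of the graph. The limits equal $\pm2\sqrt m/(m+1)$ when $|\delta-2|\le2\sqrt{m+1}$. For large $m$ this window has the right order: once $|\delta|$ exceeds a constant multiple of $\sqrt m$, the ages of the vertices create an outlier, at the top of the spectrum if $\delta>0$ and at the bottom if $\delta<0$. The proof follows a spectral potential along the growth of the graph. It shows that attaching a vertex pushes every outlier inward on average, unless its eigenfunction is correlated with the inverse degree.

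## 1. Introduction

### 1.1. The spectral gap problem

Fix an integer $m\ge2$ and a parameter $\delta\in(-m,\infty]$. Let $G_2$ consist of $m$ parallel edges from vertex $2$ to vertex $1$. Given $G_t$, with degrees $d_t(i)$, the vertex $t+1$ makes $m$ independent choices from the distribution
$$
p_t(i)=\frac{d_t(i)+\delta}{2m(t-1)+\delta t},\qquad 1\le i\le t,
$$
and sends an edge to each of them. For $\delta=\infty$ we take $p_t(i)=1/t$. Multiple edges are kept.

For finite $\delta$ this is the affine version of the Barabási–Albert model [2], with power-law exponent $3+\delta/m$. For $\delta=\infty$ it is the uniform attachment graph. It is convenient to put
$$
\alpha=\frac{\delta}{2m+\delta}\in(-1,1].
$$

Let $P_n$ be the transition matrix of simple random walk on the undirected graph $G_n$, with eigenvalues $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$. We ask *whether $\lambda_2$ and $\lambda_n$ converge as $n\to\infty$, and what the limits are*.

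For random regular graphs the answer is Friedman's theorem [7, 5]. For attachment graphs, in several closely related versions, only bounds have been available. Mihail, Papadimitriou and Saberi [11] proved that the conductance is bounded below when $\delta=0$, which gives a positive gap. For uniform attachment, Acan and Pittel [1] obtained the lower bound $c/\log n$ on the conductance. Sly and Yang [14] recently established a two-sided gap for mixtures of uniform and degree-proportional attachment, as a step toward cutoff. Finer estimates on cuts and modularity appear in [10, 13]. The limiting spectral distribution of the normalized Laplacian is studied in [9], but it cannot detect individual eigenvalues.

None of these results identifies the gap, and as far as we know the existence of a limit was open.

### 1.2. Convergence of the extreme eigenvalues

Two objects determine the answer. The first is the number
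$$
\rho=\frac{2\sqrt m}{m+1},
$$
the spectral radius of the walk on the $(m+1)$-regular tree. The second records how fast the walk forgets the degree of its starting point. Let $X_0,X_1,\dots$ be the stationary walk on $G_n$. The covariances of $1/d_n(X_0)$ and $1/d_n(X_r)$, computed for the given graph, converge in probability (see Section 4). Their limits are the moments of a deterministic measure $\nu$ on $[-1,1]$. If $Y_r$ is the walk started at the root of the local limit of $G_n$, which for finite $\delta$ is the Pólya point tree [4, 8], then
$$
\int x^r\,d\nu(x)=\frac1{2m}\,\mathbb E\,\frac1{\deg Y_r}-\frac1{4m^2}.
$$

**Theorem 1.1.** *Let $m\ge2$ and $\delta\in(-m,\infty]$. Then $\lambda_2\to\Lambda_+$ and $\lambda_n\to-\Lambda_-$ in probability, where*
$$
\Lambda_+=\max\{\rho,\ \max\operatorname{supp}\nu\},\qquad
\Lambda_-=\max\{\rho,\ -\min\operatorname{supp}\nu\}.
$$
*Moreover, for every $\varepsilon>0$ the number of eigenvalues of $P_n$ outside $[-\rho-\varepsilon,\rho+\varepsilon]$ is bounded in probability.*

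### 1.3. A phase transition

Each of the two terms in these maxima can be the larger one. Put
$$
\kappa_*=\alpha^2\quad(\delta<\infty),\qquad \kappa_*=\frac{m+1}{5m+1}\quad(\delta=\infty).
$$

**Theorem 1.2 (Location of the edges).**

1. *If $\kappa_*\le1/(m+1)$, then $\Lambda_+=\Lambda_-=\rho$. For finite $\delta$ this condition reads $|\delta-2|\le2\sqrt{m+1}$.*
2. *If $\kappa_*>1/(m+1)$, then*
$$
\Lambda_\pm\le\frac{1+(m-1)\kappa_*}{\sqrt{1+(m^2-1)\kappa_*}}<1 .
$$
3. *We have $\Lambda_+\ge\alpha/5$ and $\Lambda_-\ge-\alpha/5$. If $\delta=\infty$, then $\Lambda_+\ge(e^2-4)/(2e^2-4)>0.314$.*

Thus there is no outlier when $|\alpha|\le1/\sqrt{m+1}$, and there is one when $|\alpha|\ge10/\sqrt m$. For all parameters, $\max(\Lambda_+,\Lambda_-)$ is comparable to $|\alpha|+m^{-1/2}$ up to absolute constants. In particular, *for a fixed power-law exponent other than $3$, the absolute spectral gap does not tend to $1$ as $m\to\infty$.*

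**Corollary 1.3 (Uniform attachment).** *Let $\delta=\infty$. Then $\lambda_2$ converges in probability to $2\sqrt2/3$ for $m=2$ and to $\sqrt3/2$ for $m=3$. For $m\ge39$ its limit is strictly larger than $2\sqrt m/(m+1)$. As $m\to\infty$, the limit lies between $0.314$ and $1/\sqrt5+o(1)$.*

*Remark.* Outside the range of Theorem 1.2(1) we describe $\Lambda_\pm$ through $\nu$ and not in closed form. We locate the transition only up to a constant factor.

### 1.4. The argument: outliers drift inward

We follow the spectrum while the graph grows. Controlling a spectral edge by a potential that is tracked under low-rank updates is the barrier method of Batson, Spielman and Srivastava [3]. Its randomized form, in which one bounds the expected effect of each random update, is due to Srivastava and Vershynin [15]. Our potential is the sum of the squared excesses of the eigenvalues over a threshold.

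Here is a sketch. Let $f$ be a normalized eigenfunction whose eigenvalue exceeds some $\lambda>\rho$. Small neighbourhoods are almost trees, and they cannot support such an eigenvalue, so $f$ is spread out. When vertex $t+1$ arrives, a Schur complement calculation shows that the expected decrease of the eigenvalue is at least a multiple of
$$
(\lambda-\gamma)\sum_i p_t(i)f(i)^2-(m-1)\gamma\Big(\sum_i p_t(i)f(i)\Big)^2 ,
$$
where $\gamma=\gamma(\lambda)<\lambda$ is explicit. The first term is at least $c/t$. Since $\sum1/t$ diverges, this term eventually removes the outlier unless the second term resists. But $f$ is orthogonal to constants in the degree inner product, so the second term involves only the overlap of $f$ with $1/d_t$. These overlaps are what $\nu$ records.

### 1.5. Organization of the paper

Section 2 estimates the drift of the potential and derives an upper bound on the eigenvalues. The local facts used there are proved in Section 3. Section 4 supplies the matching lower bounds and completes the proofs of both theorems.

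The letters $c,C$ denote positive constants independent of $n$ and $t$. We write "whp" for "with probability tending to one".

## 2. The upper bound

### 2.1. The potential

Let $\pi_t(i)=d_t(i)/(2m(t-1))$ and $\langle f,g\rangle_t=\sum_i d_t(i)f(i)g(i)$, with norm $\|\cdot\|_t$. For some $c_p=c_p(m,\delta)>0$,
$$
p_t(i)=\frac{\alpha_t}{t}+(1-\alpha_t)\pi_t(i),\qquad \frac{c_p}{t}\le p_t(i)\le\frac{C d_t(i)}{t}. \tag{2.1}
$$
Here $\alpha_t=\delta t/(2m(t-1)+\delta t)\to\alpha$, and $\alpha_t=1$ if $\delta=\infty$. We write $E_pf=\sum_ip_t(i)f(i)$.

For $x\ge\rho$ let $\gamma(x)$ be the smaller root of
$$
m\gamma^2-(m+1)x\gamma+1=0. \tag{2.2}
$$
This function is decreasing, and $\gamma(\rho)=m^{-1/2}<\rho$.

Throughout Sections 2 and 3 we fix a sign $\sigma\in\{1,-1\}$ and numbers $\lambda\in(\rho,1)$, $\kappa\in[0,1)$ and $0<\varepsilon<(1-\lambda)/3$. Writing $\gamma=\gamma(\lambda)$, we assume
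$$
\gamma^{-2}>1+(m^2-1)\kappa. \tag{2.3}
$$
By (2.2), this is equivalent to $\lambda-\gamma-(m-1)\gamma\kappa>0$. Also $1-\lambda\gamma=m\gamma(\lambda-\gamma)>0$. With $J$ the $m\times m$ all-ones matrix, put
$$
T_0=(1-\lambda\gamma)(\lambda I-\gamma J),\qquad
c_0=\min\Big\{1,\ \tfrac12c_p\rho^2(1-\lambda\gamma)\big(\lambda-\gamma-(m-1)\gamma\kappa\big)\Big\}.
$$

We observe the process from time $t_0=\lceil n^{c_0/4}\rceil$ to time $n$. The earliest vertices span many cycles, so we disable the edges among them. Let $t_*=\lfloor t_0^a\rfloor$, where $a\in(0,1/2]$ is chosen in Proposition 2.1. Call the edges of $G_{t_*}$ *old*, and let $G_t^\circ$ be $G_t$ without them. Let $Q_t$ be the transition matrix of the walk that picks a uniform incident edge of $G_t$, crosses it if it is not old, and otherwise stays put. It is self-adjoint for $\langle\cdot,\cdot\rangle_t$ and fixes constants.

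Let $x_k$ and $f_k$ be the eigenvalues and orthonormal eigenfunctions of $\sigma Q_t$ on the orthogonal complement of the constants. Define
$$
\Phi_t(\theta)=\sum_k(x_k-\theta)_+^2,\qquad N_t(\theta)=\#\{k:x_k>\theta\},
$$
$$
\xi_t=t\sum_{k:\,x_k>\lambda}\big[(E_pf_k)^2-\kappa E_pf_k^2\big]_+ .
$$
The quantity $\xi_t$ measures the resistance to the drift. By (2.1), $E_pf_k=\alpha_tt^{-1}\langle 1/d_t,f_k\rangle_t$. Bessel's inequality therefore gives
$$
\xi_t\le\frac{\alpha_t^2}{t}\sum_{k:\,x_k>\lambda}\langle1/d_t,f_k\rangle_t^2\le C. \tag{2.4}
$$

Consider the quadratic form $H_x(f)=x\|f\|_t^2-\sigma\langle f,Q_tf\rangle_t$. Let $S=(i_1,\dots,i_m)$ be the choices of vertex $t+1$, and write $f_S=(f(i_1),\dots,f(i_m))$. If $f$ is extended by the value $w$ at the new vertex, the corresponding form at time $t+1$ is
$$
H_x'(f,w)=H_x(f)+W_x(f_S,w),\qquad W_x(y,w)=\sum_{l=1}^m\big(xy_l^2+xw^2-2\sigma y_lw\big).
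$$

Call a pair $(\theta,\eta)$ *admissible* if $\lambda+2\varepsilon\le\theta-\eta<\theta\le\lambda+3\varepsilon$. For such a pair, let $V$ be the span of the $f_k$ with $x_k>\theta-\eta$. Let $U$ be the span of all eigenfunctions of $\sigma Q_t$ with eigenvalue at most $\theta-\eta$.

**Proposition 2.1 (Local structure).** *There are constants $a,c_1>0$ and events $\mathcal G_t$, $\mathcal E_t$ determined by $G_t$, such that $\mathcal G_{t_0}\supset\dots\supset\mathcal G_n$,*
$$
\mathbb P(\mathcal G_n)\to1,\qquad \mathbb P(\mathcal E_{t+1})\le C(\log n)^9/t,
$$
*and the following hold for large $n$ and $t\ge t_0$.*

1. *On $\mathcal G_t$ we have $d_{t_*}(i)\le\varepsilon d_t(i)$ for all $i\le t_*$.*
2. *On $\mathcal G_t$ we have $\sum_{k:\,x_k\ge\rho+2\varepsilon}f_k(i)^2\le\omega:=n^{-c_1}$ for all $i$.*
3. *Fix an admissible pair. Let $T=-(4/\varepsilon)I$ on $\mathcal E_{t+1}$ and $T=T_0$ otherwise. Then for $n\ge n_0(\theta,\eta)$, on $\mathcal G_{t+1}$,*
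$$
H_\theta(h)+W_\theta(y+h_S,w)\ge y^{\mathsf T}Ty\qquad(h\in U,\ y\in\mathbb R^m,\ w\in\mathbb R).
$$

The form of $Q_t-P_t$ is the Laplacian form of the old edges. Hence part 1 gives
$$
\|P_t-Q_t\|\le2\varepsilon\quad\text{on }\mathcal G_t. \tag{2.5}
$$

### 2.2. The drift

**Theorem 2.2 (Drift of the potential).** *Fix an admissible pair. For large $n$ and $t_0\le t<n$,*
$$
\mathbb E\,\Phi_{t+1}(\theta)\mathbf 1_{\mathcal G_{t+1}}\le\Big(1-\frac{c_0}t\Big)\mathbb E\,\Phi_t(\theta)\mathbf 1_{\mathcal G_t}
+\frac Ct\Big(\mathbb E\xi_t+\omega\,\mathbb E N_t(\theta-\eta)\mathbf 1_{\mathcal G_t}+\omega\log^9n\Big).
$$

The error term involves a lower threshold. Combining finitely many thresholds absorbs it.

**Corollary 2.3.** *The number of nontrivial eigenvalues of $\sigma P_n$ above $\lambda+6\varepsilon$ is bounded in probability. If $\max_{t_0\le t<n}\mathbb E\xi_t\to0$, this number is zero whp.*

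*Proof.* Choose an integer $K$, independent of $n$, with $\omega^{K/2}\le1/n$. Put $\eta=\varepsilon/(2K)$ and $\theta_j=\lambda+2\varepsilon+2j\eta$, and let
$$
\Psi_t=\sum_{j=1}^K\omega^{(K-j)/2}\Phi_t(\theta_j).
$$
We have $N_t(\theta_1-\eta)\le n$, and $N_t(\theta_j-\eta)\le\eta^{-2}\Phi_t(\theta_{j-1})$ for $j\ge2$. Consequently
$$
\omega\sum_{j=1}^K\omega^{(K-j)/2}N_t(\theta_j-\eta)\le\omega^{1/2}(1+\eta^{-2}\Psi_t).
$$
Write $\psi_t=\mathbb E\Psi_t\mathbf 1_{\mathcal G_t}$ and $\bar\xi=\max_{t_0\le t<n}\mathbb E\xi_t$. For large $n$, Theorem 2.2 gives
$$
\psi_{t+1}\le\Big(1-\frac{c_0}{2t}\Big)\psi_t+\frac Ct\big(\bar\xi+o(1)\big),
$$
uniformly in $t$. Since $\psi_{t_0}\le Kt_0$ and $c_0\le1$, iteration yields
$$
\psi_n\le Kt_0(t_0/n)^{c_0/2}+C\bar\xi+o(1)=C\bar\xi+o(1).
$$
By (2.5), on $\mathcal G_n$ the number in question is at most $N_n(\lambda+4\varepsilon)\le\varepsilon^{-2}\Psi_n$. Both claims follow from (2.4) and Markov's inequality. ∎

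*Proof of Theorem 2.2.* Let $k,k'$ range over the eigenfunctions spanning $V$. Put $y_k=(f_k)_S$, and consider the symmetric matrix
$$
M=\operatorname{diag}(x_k)-\big(y_k^{\mathsf T}Ty_{k'}\big)_{k,k'} .
$$

*Step 1: comparison with $M$.* Assume $\mathcal G_{t+1}$ and let $\theta\le x<1$. The spaces $U$ and $V$ are orthogonal for $H_x$, and all our forms increase with $x$. For $f=\sum_kb_kf_k$ and $h\in U$, Proposition 2.1(3) gives
$$
H'_x(f+h,w)\ge\sum_k(x-x_k)b_k^2+f_S^{\mathsf T}Tf_S=b^{\mathsf T}(xI-M)b. \tag{2.6}
$$
If $\sigma=-1$, then $H_x'$ has $N_{t+1}(x)$ negative directions and $V\oplus U\oplus\mathbb R$ is the whole space. If $\sigma=1$, the constants give one more negative direction and this subspace has codimension one. In both cases $H_x'$ is negative definite on a subspace of $V\oplus U\oplus\mathbb R$ of dimension $N_{t+1}(x)$.

By (2.6), $M$ then has at least $N_{t+1}(x)$ eigenvalues above $x$. Integrating against $2(x-\theta)\,dx$, we obtain
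$$
\Phi_{t+1}(\theta)\le\operatorname{tr}(M-\theta)_+^2\quad\text{on }\mathcal G_{t+1}.
$$
The right side is nonnegative and is defined for every $S$. It therefore suffices to bound its expectation on $\mathcal G_t$.

*Step 2: expansion.* The function $A\mapsto\operatorname{tr}A_+^2$ is the squared Hilbert–Schmidt distance to the negative semidefinite cone. Its gradient $2A_+$ is $2$-Lipschitz, so
$$
\operatorname{tr}(M-\theta)_+^2\le\Phi_t(\theta)-2\sum_k(x_k-\theta)_+\,y_k^{\mathsf T}Ty_k+C\Big(\sum_k|y_k|^2\Big)^2 .
$$
On $\mathcal G_t$ we have $\sum_k|y_k|^2\le m\omega$. By (2.1), the conditional expectation of this sum given $G_t$ is at most $CN_t(\theta-\eta)/t$. So the last term contributes at most $C\omega N_t(\theta-\eta)/t$. Replacing $T$ by $T_0$ in the linear term costs at most $C\omega\mathbf 1_{\mathcal E_{t+1}}$.

*Step 3: the linear term.* The choices are conditionally independent, so
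$$
\mathbb E\big[y_k^{\mathsf T}T_0y_k\mid G_t\big]=m(1-\lambda\gamma)\big[(\lambda-\gamma)E_pf_k^2-(m-1)\gamma(E_pf_k)^2\big].
$$
Replacing $(E_pf_k)^2$ by $\kappa E_pf_k^2$ costs at most $C\xi_t/t$ in total.

It remains to bound $E_pf_k^2$ from below. Out-degrees are at most $m$. By Proposition 2.1(1) and Cauchy–Schwarz,
$$
\rho+\varepsilon\le x_k\le\varepsilon+2\sum_{u\to v}|f_k(u)f_k(v)|\le\varepsilon+2\Big(m\sum_if_k(i)^2\Big)^{1/2}.
$$
Hence $E_pf_k^2\ge c_p\rho^2/(4mt)$. Since $(x_k-\theta)_+\le1$, the conditional expectation of the linear term with $T_0$ is at most $-c_0\Phi_t(\theta)/t+C\xi_t/t$. This proves the theorem. ∎

## 3. Local structure

Here we prove Proposition 2.1. As in [7, 5], we exclude small subgraphs with two cycles. As in [6], local tree structure then forces eigenfunctions to spread out. Because $G_t$ has hubs, we measure the size of a subgraph by the product of its degrees.

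### 3.1. Old edges and light cycles

**Lemma 3.1 (Old degrees).** *If $a$ is small enough, then whp $d_{t_*}(i)\le\varepsilon d_{t_0}(i)$ for all $i\le t_*$.*

*Proof.* Put $D_i=d_{t_*}(i)$ if $\delta<\infty$, and $D_i=1$ otherwise. Then $p_t(i)\ge cD_i/t$ for $t\ge t_*$. Given $G_{t_*}$, the degree $d_{t_0}(i)$ therefore dominates a sum of independent Bernoulli variables with mean at least $cD_i\log t_0$. The constants are uniform in $a\le1/2$.

By Chernoff's inequality, $d_{t_0}(i)\ge\frac c2D_i\log t_0$ except with probability $t_0^{-c/8}$. For $a<c/8$ we may take a union bound over $i\le t_*$. This settles the case $\delta<\infty$. If $\delta=\infty$, Chernoff's inequality also gives $\max_i d_{t_*}(i)\le C\log t_*\le Ca\log t_0$ whp, and we decrease $a$ further. ∎

Fix such an $a$ and put $L=t_*^{1/55}$. The *weight* at time $t$ of a subgraph of $G_t^\circ$ is the product of $d_t(v)$ over its vertices. Weights do not decrease with time. Let $B_t(i,Y)$ be the set of vertices joined to $i$ by a path in $G^\circ_t$ of weight at most $Y$. We allow the one-vertex path, so this set is empty exactly when $d_t(i)>Y$.

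The walk from $i$ follows a given such path, ending at $j$, with probability at least $d_t(j)/Y$. There are at most $\log_2Y$ possible lengths. Hence
$$
\sum_{j\in B_t(i,Y)}d_t(j)\le Y^2,\qquad p_t\big(B_t(i,Y)\big)\le CY^2/t. \tag{3.1}
$$

Call a vertex $t+1>t_*$ *$Y$-closing* if $i_l\in B_t(i_{l'},Y)$ for some $l'<l$. Call its choice $i_l$ *$Y$-special* if it lies in $B_t(i_{l'},Y)$ for some $l'<l$, or in $B_t(v,Y)$ for some $Y$-closing vertex $v\le t$.

Two parallel edges count as a cycle. Note that the youngest vertex of a cycle of weight at most $Y$ is $Y$-closing. A *tangle* is a connected subgraph with more edges than vertices. A *pseudoforest* is a graph without tangles.

Let $\mathcal G_t$ be the event that the conclusion of Lemma 3.1 holds and that no $G^\circ_{t'}$ with $t_*\le t'\le t$ contains a tangle of weight at most $L^5$. Let $\mathcal E_{t+1}$ be the event that vertex $t+1$ makes a $(\log n)^2$-special choice.

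**Lemma 3.2 (Light cycles are rare).** *We have $\mathbb P(\mathcal G_n)\to1$ and $\mathbb P(\mathcal E_{t+1})\le C(\log n)^9/t$.*

*Proof.* Let $\mathcal C_t$ be the number of $Y$-closing vertices up to time $t$. By (3.1), $\mathbb E\,\mathcal C_n\le CY^2\log n$. Given $G_t$ and the earlier choices, each choice is $Y$-special with probability at most $C(1+\mathcal C_t)Y^2/t$. Taking $Y=(\log n)^2$ gives the second claim.

Now take $Y=L^5=t_*^{1/11}$. Whp $\mathcal C_n\le Y^3$. The probability that $\mathcal C_n\le Y^3$ and some vertex makes two special choices is at most $\sum_{t\ge t_*}CY^{10}/t^2\le C/Y$. So it suffices to show that a tangle of weight at most $Y$ forces two special choices at one vertex.

Prune the tangle until its minimum degree is at least two. Let $v$ be its youngest vertex, of degree $j\ge2$ in the tangle. Suppose that deleting $v$ leaves $k$ components, of total cycle rank $\beta$. Then $j-k+\beta\ge2$. Among the choices of $v$ that enter a given component, all but the first are special. The first is also special if the component contains a cycle.

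If $j-k\ge2$, we are done. If $j-k=1$, some component contains a cycle, and we are again done. If $j=k$, every component contains a cycle, because the tangle has no vertex of degree one. Then all $j$ choices are special. ∎

**Lemma 3.3 (Neighbourhoods).** *Let $n$ be large. On $\mathcal G_t$, each $B_t(i,L)$ induces a pseudoforest in $G_t^\circ$. Put $B=\bigcup_lB_t(i_l,\log n)$. On $\mathcal G_{t+1}$, the set $B\cup\{t+1\}$ induces a pseudoforest in $G_{t+1}^\circ$. Outside $\mathcal E_{t+1}$ it induces a forest.*

*Proof.* Join each vertex of $B$ that is not a choice to the next vertex on a lightest path to the set of choices. This gives a spanning forest of $B$, rooted at the choices lying in $B$. Join each root to $t+1$ by one edge. In the resulting spanning tree, every path from $t+1$ has weight at most $2m\log n\le 2mL$ at time $t+1$.

Two further induced edges would produce a tangle of weight at most $(2mL)^4\le L^5$. The same argument with the single root $i$ proves the first claim.

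Suppose there is one further induced edge. It may repeat a choice in $B$. Otherwise it gives a path of weight at most $(\log n)^2$ between two choices, or a cycle of such weight whose vertices all lie in $B_t(i_l,\log n)$ for one $l$. In each case some choice is $(\log n)^2$-special. ∎

### 3.2. The walk on a pseudoforest

Put $g(x)=1/\big(m(x-\gamma(x))\big)$ for $x\ge\rho$. This function is strictly decreasing.

**Lemma 3.4 (Pseudoforest inequality).** *Let $x\ge\rho$, and let $z$ be supported on a set that induces a pseudoforest in $G_t^\circ$. Let $R$ consist of at most one vertex from each tree component. Then*
$$
x\|z\|_t^2-2\sum_{uv\in G_t^\circ}|z(u)z(v)|\ge\frac1{g(x)}\sum_{v\in R}z(v)^2 .
$$

*Proof.* In this proof $\gamma=\gamma(x)$. Assign each induced edge to one of its endpoints, its *owner*, so that each vertex owns at most one edge and the vertices of $R$ own none. If $v$ owns $uv$, use
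$$
2|z(u)z(v)|\le\beta z(u)^2+\beta^{-1}z(v)^2,
$$
with $\beta=\gamma$ if the edge points to $v$, and $\beta=x$ if it points away from $v$.

A vertex is thus charged $x$ for each incoming edge and $\gamma$ for each outgoing edge that it does not own. It has at most $m$ outgoing edges. Its degree is at least $m$ plus its in-degree in $G_t^\circ$. So its budget is at least $mx$, plus $x$ for each incoming edge. There are three cases.

- It owns an incoming edge. Then we need $\gamma^{-1}+m\gamma\le(m+1)x$, which holds by (2.2).
- It owns an outgoing edge. Then we need $x^{-1}+(m-1)\gamma\le mx$. By monotonicity it suffices to check this at $x=\rho$, where it reduces to $(m-1)^2\ge0$.
- It owns no edge. Then at least $m(x-\gamma)$ of its budget is left. ∎

For a set $B$ write $Q_B=\mathbf 1_BQ_t\mathbf 1_B$. On $\mathcal G_t$ the holding probabilities are at most $\varepsilon$. So if $B$ induces a pseudoforest, Lemma 3.4 gives
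$$
\|Q_B\|\le\rho+\varepsilon. \tag{3.2}
$$
Let $e_i=\mathbf 1_{\{i\}}/d_t(i)$, so that $\langle f,e_i\rangle_t=f(i)$.

**Lemma 3.5 (Leaving a ball).** *Suppose that $B\supset B_t(i,Y)$ induces a pseudoforest in $G_t^\circ$. Then for $r\ge0$,*
$$
\|Q_t^re_i-Q_B^r\mathbf 1_Be_i\|_t\le2^{r+1}Y^{-1/4}.
$$

*Proof.* Start the $Q_t$-walk at $i$, and let $\tau$ be the first time it is outside $B$. Put $\mu_k(j)=\mathbb P(\tau=k,X_k=j)/d_t(j)$. By reversibility, the difference in the lemma equals $\sum_{k\le r}Q_t^{r-k}\mu_k$. Also $\|\mu_k\|_t^2\le\max_j\mu_k(j)$. It therefore suffices to show that $\mu_k(j)\le2^kY^{-1/2}$ for $j\notin B$.

This is clear if $d_t(j)>\sqrt Y$, which includes the case $k=0$, $j=i$. Otherwise
$$
\mu_k(j)\le\max_{j'}\frac{\mathbb P(X_{k-1}=j',\ \tau\ge k)}{d_t(j')},
$$
where $j'$ ranges over the neighbours of $j$ in $B$. There are at most two paths in $B$ from $i$ to $j'$. Each has weight greater than $\sqrt Y$, because $j\notin B_t(i,Y)$. By loop erasure, the walk must cross the edges of one of these paths in order. Summing over the times of the crossings, this has probability at most $2^{k-1}d_t(j')/\sqrt Y$ for each path. ∎

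### 3.3. Proof of Proposition 2.1

The probability bounds and part 1 follow from Lemmas 3.1 and 3.2.

For part 2, apply (3.2) and Lemma 3.5 to $B_t(i,L)$. This gives
$$
\sum_{k:\,x_k\ge\rho+2\varepsilon}f_k(i)^2\le\frac{\|Q_t^re_i\|_t^2}{(\rho+2\varepsilon)^{2r}}
\le\left(\frac{(\rho+\varepsilon)^r+2^{r+1}L^{-1/4}}{(\rho+2\varepsilon)^r}\right)^2 .
$$
Take the largest $r$ with $(2/\rho)^r\le L^{1/8}$. The right side is then at most a fixed negative power of $n$.

For part 3, let $B=\bigcup_lB_t(i_l,\log n)$ and $\zeta=\min\{\varepsilon/4,\ g(\lambda)-g(\lambda+\varepsilon)\}$. We first replace $h$ by a function supported on $B$.

*Claim. For every $h\in U$ there is $z$ supported on $B$ such that*
$$
H_\theta(h)\ge H_\theta(z)+\zeta^{-1}|h_S-z_S|^2. \tag{3.3}
$$

Fix a polynomial $q$ with $0\le q(x)-1/\max(\theta-x,\eta)\le\zeta/2$ on $[-1,1]$. For $b\in\mathbb R^m$ put $\phi=\sum_lb_le_{i_l}$, so that $\|\phi\|_t\le|b|$. Define a positive semidefinite matrix $\Gamma$ by
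$$
b^{\mathsf T}\Gamma b=\langle\mathbf 1_B\phi,(\theta-\sigma Q_B)^{-1}\mathbf 1_B\phi\rangle_t .
$$
Since $q$ is fixed, Lemmas 3.3 and 3.5 together with (3.2) show that, for large $n$,
$$
\langle\phi,q(\sigma Q_t)\phi\rangle_t\le\langle\mathbf 1_B\phi,q(\sigma Q_B)\mathbf 1_B\phi\rangle_t+\tfrac\zeta2|b|^2\le b^{\mathsf T}(\Gamma+\zeta I)b .
$$
Cauchy–Schwarz for the form $H_\theta$ on $U$ now gives
$$
(b^{\mathsf T}h_S)^2=\langle\phi,h\rangle_t^2\le H_\theta(h)\;b^{\mathsf T}(\Gamma+\zeta I)b .
$$
Choose $b=(\Gamma+\zeta I)^{-1}h_S$, so that $H_\theta(h)\ge b^{\mathsf T}(\Gamma+\zeta I)b$. Let $z=(\theta-\sigma Q_B)^{-1}\mathbf 1_B\phi$. Then $z_S=\Gamma b$, $H_\theta(z)=b^{\mathsf T}\Gamma b$ and $h_S-z_S=\zeta b$. This proves (3.3).

*Outside $\mathcal E_{t+1}$.* By Lemma 3.3, $B$ induces a forest, and the choices lying in $B$ are distinct and belong to different components. At the other choices $z$ vanishes. Lemma 3.4 with $x=\lambda+\varepsilon$ gives $H_\theta(z)\ge|z_S|^2/g(\lambda+\varepsilon)$. By (3.3),
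$$
H_\theta(h)\ge\frac{|h_S|^2}{g(\lambda+\varepsilon)+\zeta}\ge\frac{|h_S|^2}{g(\lambda)} .
$$
We have $W_\theta\ge W_\lambda$, and $1/g(\lambda)+\lambda=1/\gamma$ by (2.2). Minimizing over $h_S\in\mathbb R^m$ therefore bounds the left side of part 3 below by
$$
\lambda(1-\lambda\gamma)|y|^2-2\sigma(1-\lambda\gamma)w\sum_ly_l+m(\lambda-\gamma)w^2 .
$$
Since $1-\lambda\gamma=m\gamma(\lambda-\gamma)$, the minimum over $w$ is $y^{\mathsf T}T_0y$.

*On $\mathcal E_{t+1}$.* By Lemma 3.3, inequality (3.2) applies to $B\cup\{t+1\}$ at time $t+1$. Hence
$$
H_\theta(z)+W_\theta(z_S,w)\ge\varepsilon\big(|z_S|^2+mw^2\big).
$$
With $\Delta=y+h_S-z_S$ we have
$$
W_\theta(z_S+\Delta,w)-W_\theta(z_S,w)\ge-2|\Delta|\big(|z_S|+\sqrt m|w|\big)\ge-\varepsilon\big(|z_S|^2+mw^2\big)-\tfrac2\varepsilon|\Delta|^2 .
$$
Now add (3.3), and use $|\Delta|^2\le2|y|^2+2|h_S-z_S|^2$ and $\zeta\le\varepsilon/4$. The resulting lower bound is $-(4/\varepsilon)|y|^2$, as required. ∎

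## 4. The limits

### 4.1. Local averages and regular subtrees

We use one external result. Garavaglia, Hazra, van der Hofstad and Ray [8, model (E)], extending [4], prove that for finite $\delta>-m$ the graphs $G_n$ converge locally in probability to the Pólya point tree. This is the finite-$\delta$ case of the first assertion below.

**Lemma 4.1 (Local averages).** *If $F(G,i)$ is bounded and depends only on a ball of fixed radius around $i$, then $n^{-1}\sum_iF(G_n,i)$ converges in probability to a constant. If $\delta=\infty$, then also $n^{-1}\sum_id_n(i)^2\to5m^2+m$ in probability.*

*Proof.* Let $\delta=\infty$ and $Z_t=\sum_id_t(i)^2$. The increment $Z_{t+1}-Z_t$ has conditional mean $5m^2+m+O(1/t)$ and conditional variance at most $C(1+Z_t/t)$. This gives the second assertion, in $L^2$.

For the first, couple $G_n$ with the graph having a large finite parameter $\delta'$. By (2.1), we can make each pair of corresponding choices agree with probability at least $\alpha'=\delta'/(2m+\delta')$. The set $A$ of endpoints of discrepant edges then has $\mathbb E|A|\le3m(1-\alpha')n$.

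In $G_n$, any set $A$ has at most $\sqrt{|A|Z_n}$ neighbours. Iterating this bound, the expected fraction of vertices within a fixed distance of $A$ tends to zero as $\delta'\to\infty$, uniformly in $n$. All other vertices have the same ball in both graphs. Hence the limits for finite $\delta'$ converge as $\delta'\to\infty$, and their limit is also the limit for $\delta=\infty$. ∎

Let $\nu_n$ be the spectral measure of $P_n$ in $L^2(\pi_n)$ for the centered function $1/d_n-\sum_i\pi_n(i)/d_n(i)$. It is carried by $\{\lambda_2,\dots,\lambda_n\}$, and its $r$th moment is
$$
\frac1{2m(n-1)}\sum_i\big(P_n^r(1/d_n)\big)(i)-\Big(\frac n{2m(n-1)}\Big)^2 .
$$
By Lemma 4.1, $\nu_n$ converges weakly in probability to the measure $\nu$ of Section 1.2.

**Lemma 4.2 (Regular subtrees).** *For every $\varepsilon>0$, whp $\lambda_2\ge\rho-\varepsilon$ and $\lambda_n\le-\rho+\varepsilon$.*

*Proof.* Call $v$ a *$j$-root* if it has in-degree zero and every vertex reached from it by a directed path of length $1,\dots,j$ has in-degree one. These vertices, together with $v$, form a complete $m$-ary tree of depth $j$. No other edge points into this tree. Hence the trees of different $j$-roots are induced, disjoint and nonadjacent.

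Let $R_j(t)$ be the number of $j$-roots in $G_t$. Its increments are bounded. Choosing $m$ distinct $(j-1)$-roots creates a $j$-root, and a $j$-root is destroyed only if its tree is hit. By (2.1),
$$
\mathbb E\big[R_j(t+1)-R_j(t)\mid G_t\big]\ge c\Big(\frac{(R_{j-1}(t)-m)_+}{t}\Big)^m-\frac{C_jR_j(t)}t ,
$$
where the first term is replaced by $1$ for $j=0$.

We show by induction that $\liminf R_j(t)/t>0$ almost surely. By the induction hypothesis, there is $y>0$ such that for large $t$ the drift is at least $2y$ whenever $R_j(t)\le yt$. The martingale part of $R_j$ is $o(t)$ almost surely. Looking back to the last time $t'\le t$ with $R_j(t')>yt'$, or to a fixed time if there is none, gives $R_j(t)\ge yt-o(t)$.

On the tree of a $j$-root, consider the function equal to $\sigma^\ell m^{-\ell/2}\sin(\pi\ell/(j+1))$ on level $\ell=1,\dots,j$, and zero elsewhere. All vertices in its support have degree $m+1$. Its Rayleigh quotient for $\sigma P_n$ is therefore $\rho\cos(\pi/(j+1))$. Two such trees give a combination with the same quotient that is orthogonal to constants. Now let $j$ be large. ∎

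### 4.2. Proof of Theorem 1.1

Write $\Lambda_\sigma$ for $\Lambda_+$ or $\Lambda_-$, according to the sign $\sigma$. Lemma 4.2 and the convergence $\nu_n\to\nu$ show that the top nontrivial eigenvalue of $\sigma P_n$ is at least $\Lambda_\sigma-o(1)$ in probability.

For the upper bound take $\kappa=0$, so that (2.3) holds for every $\lambda>\rho$. The first part of Corollary 2.3, with $\lambda$ close to $\rho$ and $\varepsilon$ small, shows that the number of outliers is bounded in probability.

Now let $\Lambda_\sigma<\lambda<1$. (If $\Lambda_\sigma=1$, there is nothing to prove.) Define $\hat\nu_t$ like $\nu_t$, with $Q_t$ in place of $P_t$. The two stationary walks can be coupled to agree until an old edge is picked, which has probability at most $t_*/t$ at each step. So the $r$th moments of $\hat\nu_t$ and $\nu_t$ differ by at most $Crt_*/t_0=o(1)$.

The closed set $\{x:\sigma x\ge\lambda\}$ is disjoint from the support of $\nu$. By (2.4),
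$$
\max_{t_0\le t<n}\mathbb E\xi_t\le C\max_{t_0\le t<n}\mathbb E\,\hat\nu_t\{x:\sigma x\ge\lambda\}\longrightarrow0 .
$$
By Corollary 2.3, whp $\sigma P_n$ has no nontrivial eigenvalue above $\lambda+6\varepsilon$. Letting $\lambda\downarrow\Lambda_\sigma$ and $\varepsilon\downarrow0$ completes the proof. ∎

### 4.3. Proof of Theorem 1.2

*Parts 1 and 2.* Put $\chi_t=\sum_i\pi_t(i)^2/p_t(i)$. If $f$ is orthogonal to constants, Cauchy–Schwarz gives
$$
(E_pf)^2=\Big(\sum_i\big(p_t(i)-\pi_t(i)/\chi_t\big)f(i)\Big)^2\le\big(1-1/\chi_t\big)E_pf^2 .
$$
If $\delta=\infty$, Lemma 4.1 gives $\chi_t\to(5m+1)/(4m)$, so $1-1/\chi_t\to\kappa_*$ in probability.

Suppose $\delta<\infty$ and $t$ is large, so that $|\alpha_t|<1$. The numbers $r_i=t\pi_t(i)$ are at least $1/2$ and have mean $1$. Moreover, $\chi_t$ is the average of their values under the function $r\mapsto r^2/(\alpha_t+(1-\alpha_t)r)$. This function is convex on $[1/2,\infty)$, with slope at most $1/(1-\alpha_t)$. Hence
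$$
\chi_t\le\frac1{2(1+\alpha_t)}+\frac1{2(1-\alpha_t)}=\frac1{1-\alpha_t^2},
$$
that is, $1-1/\chi_t\le\alpha_t^2$.

In both cases, (2.4) shows that $\max_{t_0\le t<n}\mathbb E\xi_t\to0$ for every $\kappa>\kappa_*$. By Corollary 2.3, $\Lambda_\pm\le\lambda$ whenever $\lambda\in(\rho,1)$ and $\gamma(\lambda)^{-2}>1+(m^2-1)\kappa_*$.

The function $\gamma(\lambda)^{-2}$ increases from the value $m$ at $\lambda=\rho$. So every $\lambda\in(\rho,1)$ qualifies when $\kappa_*\le1/(m+1)$, which is part 1. Otherwise, substitute $\gamma^{-2}=1+(m^2-1)\kappa_*$ into $\lambda=(\gamma^{-1}+m\gamma)/(m+1)$. This gives the bound in part 2, which is less than $1$ because $\kappa_*<1$.

*Part 3.* We separate the older vertices from the younger ones, a cut computed for $\delta=0$ in [12]. Let $x=e^{-2}$, $A=\{1,\dots,\lfloor xn\rfloor\}$ and $\beta=1-\alpha$.

For $t\ge|A|$, the total degree of $A$ increases by at most $m$ per step, with conditional mean $mp_t(A)$. By (2.1), Azuma's inequality and Gronwall's lemma, $\pi_n(A)$ converges in probability to $v=v(1)$, where
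$$
v'(\tau)=\frac{\alpha x+\beta v(\tau)}{2\tau},\qquad v(x)=x .
$$
Solving this equation gives
$$
v=x\big(1+\varphi(\beta)\big),\qquad\varphi(\beta)=\int_0^1e^{\beta y}\,dy .
$$
The set $A$ spans exactly $m(|A|-1)$ edges. So the Rayleigh quotient of $\mathbf 1_A-\pi_n(A)$ converges in probability to
$$
\frac{x-v^2}{v(1-v)}=x\big(\varphi(1)-\varphi(\beta)\big)\,\frac{\sqrt x+v}{v(1-v)} .
$$
The function $\varphi$ is convex, with $\varphi(0)=1$ and $\varphi(1)=e-1$. Hence $\varphi(1)-\varphi(\beta)$ has the sign of $\alpha$ and absolute value at least $(e-2)|\alpha|$. Since $v\ge2x$, the last fraction is at least $4(e^{-1}+2e^{-2})$.

The quotient therefore has the sign of $\alpha$ and absolute value at least $|\alpha|/5$. For $\alpha=1$ we have $v=2x$, and the quotient equals $(e^2-4)/(2e^2-4)$. ∎

Corollary 1.3 follows. For $\delta=\infty$, the condition $\kappa_*\le1/(m+1)$ holds exactly when $m\le3$. We have $\rho<0.314$ for $m\ge39$. Finally, the bound in part 2 tends to $1/\sqrt5$ as $m\to\infty$.
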